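\documentclass{amsart}
\usepackage{amssymb,amsfonts}
\swapnumbers
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cI}{\mathcal I}
\newcommand{\cN}{\mathcal N}
\newcommand{\cV}{\mathcal V}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\bnu}{{\boldsymbol\nu}}
\newcommand{\ve}{\varepsilon}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}
\title[Polynomial nonconventional arrays]{Weak mixing for polynomial nonconventional arrays and a Nil-Bohr extension of the Szemer\'edi theorem}
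\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 37A30 Secondary: 37A25, 37A44, 11B30}
\keywords{Szemer\'edi theorem, nonconventional arrays, weak mixing, box seminorms, Nil-Bohr sets}

\begin{abstract}\noindent
We determine all essentially distinct integer polynomials $P_1(n,N),\dots,P_\ell(n,N)$ for which the arrays $N^{-1}\sum_{n=1}^N\prod_jT^{P_j(n,N)}f_j$ converge in $L^2$ for every weakly mixing $T$. With $P_0=0$, this happens if and only if each difference $P_i-P_j=\sum_dc_d(N)n^d$ admits an identity $\sum_{d\ge1}a_d(N)c_d(N)=1$ with polynomials $a_d$ of degree less than $d$. A corresponding criterion is proved for commuting transformations. Kifer had obtained convergence when the variables $n$ and $N$ separate. For the same class of polynomials, vanishing at the origin, we strengthen his extension of the Szemer\'edi theorem: the syndetic set of admissible $N$ can be taken to consist of all large elements of a Nil-Bohr$_0$ set.
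\end{abstract}
\maketitle

\section{Introduction}\label{sec1}

Furstenberg's proof \cite{Fu} of the Szemer\'edi theorem produced two kinds of results: a multiple recurrence theorem valid in every measure preserving system, and an $L^2$ ergodic theorem for nonconventional averages under weak mixing. Both were extended to polynomial iterates in \cite{Be} and \cite{BL1}. Kifer \cite{Ki} studied what remains of them for \emph{nonconventional arrays}
\begin{equation}\label{1.1}
A_N=\frac1N\sum_{n=1}^N\prod_{j=1}^\ell T^{P_j(n,N)}f_j,
\end{equation}
in which the iterates depend also on the number of summands.

He proved that $A_N\to\prod_j\int f_jd\mu$ in $L^2$ if $T$ is weakly mixing and $P_j(n,N)=P_j(n)+Q_j(N)$ with nonconstant essentially distinct $P_j(n)$. He showed that weak mixing is not sufficient for $P_1=nN$, and he treated general polynomials under strong $2\ell$-mixing. He also proved that for distinct nonzero $p_j$ and any set $A$ of positive measure,
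\begin{equation}\label{1.2}
\liminf_{N\to\infty,\,N\in\cN}\frac1N\sum_{n=1}^N\mu\Big(A\cap\bigcap_{j=1}^\ell T^{-(p_jn+q_jN)}A\Big)>0
\end{equation}
along some set $\cN$ with bounded gaps, and gave a polynomial version of this.

In this paper we find exactly when weak mixing is sufficient. Call $P(n,N)=\sum_dc_d(N)n^d$ \emph{regular} if
\begin{equation}\label{1.3}
\sum_{d\ge1}a_d(N)c_d(N)=1\quad\text{for some }a_d\in\Q[N]\text{ with }\deg a_d<d.
\end{equation}
For nonconstant essentially distinct polynomials we show that the arrays (\ref{1.1}) converge in all weakly mixing systems if and only if all $P_j$ and all $P_i-P_j$, $i\ne j$, are regular. For instance,
\[
\frac1N\sum_{n=1}^NT^{Nn^2+n}f_1\cdot T^{2Nn^2+3n}f_2\cdot T^{n(N-n)}f_3
\]
converges to the product of the integrals for every weakly mixing $T$. The degree restriction in (\ref{1.3}) matters: $Nn^2+(N^2+1)n$ is regular, while $(N^2+1)n^2+Nn$ is not.

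Next, we show that for ergodic $T$ the set $\cN$ in (\ref{1.2}) can be chosen to be a Nil-Bohr$_0$ set, and that this remains true for families vanishing at the origin and satisfying the above regularity condition. This gives a corresponding extension of the Szemer\'edi theorem. Ordinary Bohr sets do not suffice, even in the linear case.

Averages with variable coefficients were also studied in \cite{Kon}, where the length of the average is a separate parameter subject to a growth condition, and in \cite{Kou}, where the coefficients are real numbers and the main examples have coefficients tending to zero. A recent preprint \cite{OA} announces that mixing implies mixing of all orders. This would replace $2\ell$-mixing by mixing in Kifer's theorem, but it says nothing about weak mixing, and we do not use it.

Our main tool is a seminorm estimate which is uniform in the coefficients of the polynomials. It starts from the theorem of Kravitz, Kuca and Leng \cite{KKL}, which involves only leading coefficients. The lower coefficients, which are needed for (\ref{1.3}), are reached by the seminorm smoothing method of Frantzikinakis and Kuca \cite{FK}. The closest earlier result is Theorem 1.18 of Koutsogiannis, Kuca and Sun \cite{KKS}. It controls the limit of averages along \emph{fixed} polynomials by seminorms along the groups generated by all coefficients of the differences; see also \cite{HS} for finite fields. Our estimate is a finitary version of that theorem for one averaging variable. The finitary form is essential here, since regularity depends on the lengths of the progressions involved and not only on the groups they generate.

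\section{Preliminaries and main results}\label{sec2}

Let $(T^v)_{v\in\Z^k}$ be a measure preserving action on a probability space $(X,\mathcal B,\mu)$, and write $T^vf=f\circ T^v$. The action is \emph{totally weakly mixing} if $T^v$ is weakly mixing for every $v\ne0$. For $k=1$ this is just weak mixing. Functions are real valued, which is no loss by linearity, and $\E_{n\le N}$ stands for $\frac1N\sum_{n=1}^N$.

An \emph{integer polynomial} is an element $P\in\Q[n,N]^k$ with $P(\Z^2)\subset\Z^k$. Writing $P=\sum_dc_d(N)n^d$, set
\[
V(P)=\operatorname{span}_\Q\{N^ac_d(N):\ 0\le a<d\}\subset\Q[N]^k .
\]
We call $P$ \emph{regular} if $V(P)$ contains a nonzero constant vector. For $k=1$ this is (\ref{1.3}). Given integer polynomials $P_1,\dots,P_\ell$, we put $P_0=0$ and define $A_N$ by (\ref{1.1}). The polynomials $P_0,\dots,P_\ell$ are \emph{essentially distinct} if no difference $P_i-P_j$, $i\ne j$, is constant.

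\begin{theorem}\label{thm2.1}
For essentially distinct integer polynomials $P_0=0,P_1,\dots,P_\ell$ the following are equivalent.

(i) $P_i-P_j$ is regular for all $0\le i<j\le\ell$.

(ii) For every totally weakly mixing action and all bounded measurable $f_1,\dots,f_\ell$, the arrays $A_N$ converge in $L^2$ to $\prod_j\int f_jd\mu$.

(iii) For every totally weakly mixing action and all bounded measurable $f_1,\dots,f_\ell$, the arrays $A_N$ converge weakly in $L^2$.
\end{theorem}

The implication (i)$\Rightarrow$(ii) holds in a more precise form.

\begin{theorem}\label{thm2.2}
Suppose that for all $0\le i<j\le\ell$ the space $V(P_i-P_j)$ contains a vector $w_{ij}\in\Z^k$ such that $T^{w_{ij}}$ is weakly mixing. Let $S_{j,N}$ be any invertible measure preserving transformations commuting with the action. Then for all bounded measurable $f_j$,
\[
\lim_{N\to\infty}\E_{n\le N}\prod_{j=1}^\ell T^{P_j(n,N)}S_{j,N}f_j=\prod_{j=1}^\ell\int f_jd\mu\quad\text{in }L^2.
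\]
\end{theorem}

A nonconstant polynomial of $n$ alone is regular, so this contains Theorems 2.1, 2.4 and 2.8 of \cite{Ki}.

We turn to recurrence. A \emph{nilmanifold} is a quotient $Y=G/\Gamma$ of a nilpotent Lie group by a discrete cocompact subgroup. With its Haar measure $m_Y$ and a translation by some $a\in G$ it becomes a \emph{nilsystem}. A set of integers is \emph{Nil-Bohr$_0$} \cite{HK2} if it contains $\{n:a^ny_0\in U\}$ for some nilsystem, some point $y_0$ and some neighborhood $U$ of $y_0$. Such sets have bounded gaps. Unlike general sets with bounded gaps, they meet every IP set, and a finite intersection of them is again Nil-Bohr$_0$.

\begin{theorem}\label{thm2.3}
Let $k=1$, let $T$ be ergodic, and let $P_i-P_j$ be regular for all $0\le i<j\le\ell$. For every set $A$ with $\mu(A)>0$ there exist $\ve>0$, $N_0$ and a Nil-Bohr$_0$ set $R$ such that
\begin{equation}\label{2.1}
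\E_{n\le N}\,\mu\Big(A\cap\bigcap_{j=1}^\ell T^{-(P_j(n,N)-P_j(0,N)+r_j)}A\Big)\ge\ve
\end{equation}
for all $N\ge N_0$ and all $r_1,\dots,r_\ell\in R$. If $P_j(0,0)=0$ for all $j$, then there is a Nil-Bohr$_0$ set $\cN$ such that
\begin{equation}\label{2.2}
\liminf_{N\to\infty,\,N\in\cN}\E_{n\le N}\,\mu\Big(\bigcap_{j=0}^\ell T^{-P_j(n,N)}A\Big)>0 .
\end{equation}
\end{theorem}

Let $d^*$ denote upper Banach density. By the ergodic form of Furstenberg's correspondence principle \cite[Proposition 3.1]{BHK}, for $\Lambda\subset\Z$ there are an ergodic system and a set $A$ with $\mu(A)=d^*(\Lambda)$ such that $d^*(\bigcap_j(\Lambda-m_j))\ge\mu(\bigcap_jT^{-m_j}A)$ for all finite tuples of integers $m_j$. Hence (\ref{2.2}) gives the following.

\begin{corollary}\label{cor2.4}
Let $d^*(\Lambda)>0$ and let $P_j$ be as in Theorem \ref{thm2.3}, with $P_j(0,0)=0$. There exist $\ve>0$ and a Nil-Bohr$_0$ set $\cN$ such that for every large $N\in\cN$ at least $\ve N$ integers $n\in[1,N]$ satisfy
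\[
d^*\{x:\ x+P_j(n,N)\in\Lambda\text{ for }j=0,\dots,\ell\}\ge\ve .
\]
\end{corollary}

This applies to $P_j=p_jn+q_jN$ with distinct nonzero $p_j$, and so it strengthens Corollary 2.3 of \cite{Ki}. Ordinary Bohr sets cannot be used here. Indeed, let $\|\cdot\|$ be the distance to the nearest integer, let $\alpha$ be irrational, and take $\Lambda=\{x:\|x^2\alpha\|<1/200\}$ and $P_j=jn+j^3N$, $0\le j\le5$. Since
\[
\sum_{j=0}^5(-1)^j\binom5j(x+jn+j^3N)^2=-1800N^2,
\]
the configuration can lie in $\Lambda$ only if $\|1800N^2\alpha\|<1/6$. By Weyl's theorem every nonempty Bohr set contains arbitrarily large $N$ violating this.

Finally, we state the estimate behind these results. A \emph{measure on $\Z^k$} will mean a finitely supported probability measure $\nu$, and we put $\nu f=\sum_v\nu(v)T^vf$. For a list $\bnu=(\nu_1,\dots,\nu_s)$ of such measures let $h=(h_r^0,h_r^1)_{r\le s}$ consist of independent vectors, with $h_r^0$ and $h_r^1$ distributed according to $\nu_r$. Set
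\[
\Delta_hf=\prod_{\omega\in\{0,1\}^s}T^{h_1^{\omega_1}+\dots+h_s^{\omega_s}}f,\qquad [f]_\bnu=\E_h\int\Delta_hf\,d\mu .
\]
For polynomials $p_j(n)=\sum_{d=0}^Dc_{j,d}n^d$, $0\le j\le\ell$, with $c_{j,d}\in\Z^k$, define
\begin{gather*}
\cI(f_0,\dots,f_\ell)=\E_{n\le N}\int\prod_{j=0}^\ell T^{p_j(n)}f_j\,d\mu,\\
Q_{ij}(\ve,N)=\Big\{\sum_{d=1}^Dm_d(c_{i,d}-c_{j,d}):\ m_d\in\Z,\ |m_d|\le\ve N^d\Big\}.
\end{gather*}

\begin{theorem}\label{thm2.5}
Given $\ell,D\ge1$, there exist $C$, $s\ge2$ and pairs $0\le i_r<j_r\le\ell$, $r=1,\dots,s$, such that the following holds for all $k$, all actions and all coefficients $c_{j,d}$. If $0<\delta\le\frac12$, $N\ge\delta^{-C}$, $|f_j|\le1$ for all $j$, and $|\cI(f_0,\dots,f_\ell)|\ge\delta$, then
\[
[f_j]_{\sigma_1,\dots,\sigma_s}\ge\delta^C
\]
for every $j$ and all measures $\sigma_r$ supported on $Q_{i_rj_r}(\delta^C,N)$.
\end{theorem}

\begin{remark}
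Theorem \ref{thm2.3} concerns one ergodic transformation. We do not improve the multidimensional recurrence theorem of \cite{Ki}. We also do not know for which nonregular families (\ref{2.2}) holds along a Nil-Bohr$_0$ set.
\end{remark}

\section{The uniform seminorm estimate}\label{sec3}

In this section we prove Theorem \ref{thm2.5}. All functions are bounded by $1$ in absolute value.

\subsection{Box seminorms}
The quantity $[f]_\bnu$ is symmetric in the entries of $\bnu$. With $h$ corresponding to $\bnu$, we have
\begin{equation}\label{3.1}
[f]_{\bnu,\bnu'}=\E_h[\Delta_hf]_{\bnu'},\qquad [f]_{\bnu,\nu}=\E_h\|\nu\Delta_hf\|_2^2 .
\end{equation}
In particular $[f]_\bnu\ge0$. Moreover, $[f]_\bnu^{1/2^s}$ is a seminorm, since it is the $L^{2^s}(\mu)$ norm of the Gowers box seminorm of $(y_1,\dots,y_s)\mapsto f(T^{y_1+\dots+y_s}x)$. We will use the Gowers--Cauchy--Schwarz inequality on a product of $s$ finite probability spaces: if $|b_r|\le1$ and $b_r$ does not depend on $y_r$, then
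\begin{equation}\label{3.2}
\Big|\E_yF(y)\prod_{r=1}^sb_r(y)\Big|^{2^s}\le\E_h\prod_{\omega\in\{0,1\}^s}F(h_1^{\omega_1},\dots,h_s^{\omega_s}).
\end{equation}

\begin{lemma}\label{lem3.1}
Let $\bnu$ be a nonempty list and let $\nu,\nu',\sigma$ be measures.

(a) $[f]_{\bnu,\nu}\ge[f]_\bnu^2$.

(b) $[\sigma f]_\bnu\le[f]_\bnu$, and $[Sf]_\bnu=[f]_\bnu$ for every invertible measure preserving $S$ commuting with the action.

(c) If $\nu\le L\nu'$, then $[f]_{\bnu,\nu}\le L^2[f]_{\bnu,\nu'}$.

(d) $[f]_{\bnu,\nu*\sigma}\le[f]_{\bnu,\sigma}$.

(e) $|[f]_{\bnu,\nu}-[f]_{\bnu,\nu'}|\le2\|\nu-\nu'\|_1$.
\end{lemma}
\begin{proof}
The second formula in (\ref{3.1}) gives (a), since $\|\nu g\|_2^2\ge(\int g\,d\mu)^2$. It also gives (d), since $\nu$ is a contraction of $L^2$. The first formula, applied to the list $(\nu,\bnu)$, gives (c) and (e), because $0\le[\Delta_hf]_\bnu\le1$. The equality in (b) is clear, and the inequality follows from it by the triangle inequality.
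\end{proof}

We need the following form of \cite[Theorem 1.6]{KKL}.

\begin{proposition}\label{prop3.2}
Given $k,\ell,D$, there exist $t$ and $C$ with the following property. Let $q_0,\dots,q_\ell\in\Z[n]^k$ have degree at most $D$, and let $q_i-q_j$ have degree $d_{ij}\ge1$ and leading coefficient $b_{ij}$ for $i\ne j$. If $K\ge C\delta^{-C}$ and $|\E_{n\le K}\int\prod_jT^{q_j(n)}f_j\,d\mu|\ge\delta$, then $[f_j]_{\bnu_j}\ge C^{-1}\delta^C$ for every $j$. Here $\bnu_j$ contains, for each $i\ne j$, $t$ copies of the uniform measure on $\{mb_{ij}:|m|\le K^{d_{ij}}\}$.
\end{proposition}
\begin{proof}
Subtracting $q_0$, we may assume that $q_0=0$. The cited theorem is the same assertion for translations of $\Z^k$, for functions supported on $[1,M]^k$, and with $\int d\mu$ replaced by $M^{-k}\sum_{z\in\Z^k}$. It holds whenever $M/K^D$ is at least the size of the coefficients, with $t$ and $C$ independent of the coefficients and of $M$.

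Apply it to $z\mapsto1_{[1,M]^k}(z)f_j(T^zx)$. As $M\to\infty$, the integrals over $x$ of the normalized sums in the hypothesis and in the conclusion tend to the corresponding quantities for the action. So for large $M$ the hypothesis holds with $\delta/2$ on a set of $x$ of measure at least $\delta/4$. The sum in the conclusion is nonnegative for all $x$. Integrating it and letting $M\to\infty$ gives the claim, with a larger $C$.
\end{proof}

\subsection{Smooth functions}
By Lemma \ref{lem3.1}(b), the constant terms $c_{j,0}$ can be absorbed into the functions. Let $u_{j,d}$, $0\le j\le\ell$, $1\le d\le D$, be the standard basis of $\Z^{(\ell+1)D}$. We pull the action back by the homomorphism $u_{j,d}\mapsto c_{j,d}$, and lift the measures $\sigma_r$ by choosing one representation of each point of $Q_{ij}$. It therefore suffices to treat
\[
p_j(n)=\sum_{d=1}^Du_{j,d}n^d .
\]
From now on constants in this section depend only on $\ell$ and $D$. We always assume that $0<\delta\le\frac12$ and $N\ge\delta^{-C}$ with $C$ large enough.

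Let $\cE$ be the set of triples $e=(i,j,d)$ with $0\le i<j\le\ell$ and $1\le d\le D$. We view $e$ as an edge of degree $d(e)=d$ between $i$ and $j$, and put $g_e=u_{i,d}-u_{j,d}$. A set $E\subset\cE$ \emph{joins} $i$ and $j$ if, for every $d$, they are connected by a path of edges from $E$ of degree $d$. We call $E$ \emph{terminal} if it joins two distinct indices.

For $0<\eta\le1$ let $\nu_{E,\eta}$ be the law of $\sum_{e\in E}m_eg_e$, where the integers $m_e$ are independent and uniformly distributed on $|m|\le\eta N^{d(e)}$. This measure is symmetric. Put $\nu_E=\nu_{E,1}$. For a family $\cF$ of subsets of $\cE$, the symbol $(E^a,\cF^b)$ denotes the list with $a$ copies of $\nu_E$ and $b$ copies of each $\nu_F$, $F\in\cF$.

A function $f$ is \emph{$(E,L)$-smooth} if
\[
\|T^{mg_e}f-f\|_\infty\le L|m|N^{-d(e)}\quad\text{for all }e\in E,\ m\in\Z .
\]
This property is preserved by shifts and averages, and the constants add under multiplication. Translating $\nu_{E,\eta}$ by $mg_e$, $e\in E$, changes it by at most $2|m|/(\eta N^{d(e)})$ in $\ell^1$. Hence $\nu_{E,\eta}f$ is always $(E,2/\eta)$-smooth.

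\begin{lemma}\label{lem3.3}
Let $E$ be nonterminal and let $\cF$ contain all sets $E\cup\{e\}$, $e\notin E$. There are $b$ and $C$ such that, if all $f_i$ are $(E,1/\delta)$-smooth and $|\cI(f_0,\dots,f_\ell)|\ge\delta$, then $[f_j]_{\cF^b}\ge\delta^C$ for every $j$.
\end{lemma}
\begin{proof}
For each $d$, choose a representative in each connected component of the graph on $\{0,\dots,\ell\}$ formed by the edges of $E$ of degree $d$. Let $\pi_d(j)$ be the representative of the component of $j$, and set $q_j(n)=\sum_du_{\pi_d(j),d}n^d$. Since $E$ is nonterminal, $q_i-q_j\ne0$ for $i\ne j$. Its leading coefficient is $\pm g_e$ for some $e\notin E$ with $d(e)=\deg(q_i-q_j)$.

Each $u_{j,d}-u_{\pi_d(j),d}$ is a sum of at most $\ell$ vectors $\pm g_e$ with $e\in E$, $d(e)=d$. Hence, for $0\le n,n'\le N$,
\[
\|T^{p_j(n)-q_j(n)}f_j-T^{p_j(n')-q_j(n')}f_j\|_\infty\le\ell D^2\delta^{-1}|n-n'|/N .
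\]
Cut $[1,N]$ into intervals of length $K=\lfloor\delta^{C_1}N\rfloor$ and a shorter remainder, where $C_1$ is large. By the pigeonhole principle and the last inequality, there is $n_0$ such that
\[
\Big|\E_{m\le K}\int\prod_{j=0}^\ell T^{q_j(n_0+m)}\big(T^{p_j(n_0)-q_j(n_0)}f_j\big)d\mu\Big|\ge\delta/2 .
\]
The shift by $n_0$ does not change the degrees or the leading coefficients of the differences. Proposition \ref{prop3.2} and Lemma \ref{lem3.1}(a),(b) therefore give $[f_j]_{\lambda_1,\dots,\lambda_s}\ge\delta^{C_2}$. Here $s\ge2$ is bounded and $\lambda_r$ is uniform on $\{mg_{e_r}:|m|\le K^{d(e_r)}\}$ for some $e_r\notin E$.

Put $\eta=\delta^{C_3}$ and replace each $\lambda_r$ by $\lambda_r*\nu_{E,\eta}$. By the smoothness of $f_j$, this changes $[f_j]$ by at most $2^ss|\cE|\eta/\delta$, which is less than $\delta^{C_2}/2$ if $C_3$ is large. Comparing the laws of the coefficients $m_e$, we see that $\lambda_r*\nu_{E,\eta}\le\delta^{-C_4}\nu_{E\cup\{e_r\}}$. Parts (c) and (a) of Lemma \ref{lem3.1} complete the proof.
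\end{proof}

The next lemma is a version of the dual-difference interchange of Peluse and Prendiville \cite{PP}; see also \cite{Fr}.

\begin{lemma}\label{lem3.4}
Let $\cD=\E_{n\le N}F_n$, let $\bnu$ have length $s\ge1$, and suppose that $[\cD]_{\bnu,\nu_E}\ge\gamma>0$. Then there are $(E,2^{s+1})$-smooth functions $U_h$, $|U_h|\le1$, such that
\[
\E_h\E_{n\le N}\int U_h\cdot\Delta_hF_n\,d\mu\ge\gamma^{2^s}.
\]
\end{lemma}
\begin{proof}
By (\ref{3.1}) we have $\E_h\int\Delta_h\cD\cdot\nu_E\nu_E\Delta_h\cD\,d\mu\ge\gamma$. Fix $(h_r^0)_r$ so that the average over $y=(h_r^1)_r$ is at least $\gamma$. Denote the $(E,2)$-smooth function $\nu_E\nu_E\Delta_h\cD$ by $\psi_y$.

Every factor of $\Delta_h\cD$ other than $T^{y_1+\dots+y_s}\cD$ is independent of some $y_r$. Expand this one factor as an average over $n$. For fixed $n$ and $x$, apply (\ref{3.2}) to $F(y)=F_n(T^{y_1+\dots+y_s}x)\psi_y(x)$. H\"older's inequality in $(n,x)$ then gives the claim with $U_h=\prod_\omega\psi_{(h_1^{\omega_1},\dots,h_s^{\omega_s})}$.
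\end{proof}

\subsection{Proof of Theorem \ref{thm2.5}}
Call a nonempty family $\cF$ \emph{controlling} if there are $b$ and $C$ such that, for every action, $|\cI(f_0,\dots,f_\ell)|\ge\delta$ implies $[f_j]_{\cF^b}\ge\delta^C$ for every $j$.

\begin{proposition}\label{prop3.5}
Let $E\notin\cF$ be nonterminal and let $\cF$ contain all sets $E\cup\{e\}$, $e\notin E$. If $\cF\cup\{E\}$ is controlling, then so is $\cF$.
\end{proposition}
\begin{proof}
For $J\subset\{0,\dots,\ell\}$, $j\notin J$ and $a\ge0$, let $S(J,j,a)$ be the following statement: there are $b\ge1$ and $C$ such that, whenever the functions $f_i$, $i\in J$, are $(E,1/\delta)$-smooth and $|\cI(f_0,\dots,f_\ell)|\ge\delta$, we have $[f_j]_{E^a,\cF^b}\ge\delta^C$. By assumption there is $a_0$ such that all statements $S(J,j,a_0)$ hold. We prove $S(J,j,0)$ for all $j\notin J$ by downward induction on $|J|$. The case $J=\emptyset$ is the proposition.

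First, let $J$ contain all indices except $j$. Then $\cI=\int f_j\cD\,d\mu$, where
\[
\cD=\E_{n\le N}\prod_{i\ne j}T^{p_i(n)-p_j(n)}f_i
\]
is $(E,\ell/\delta)$-smooth. Put $\eta=\delta^2/(2\ell|\cE|)$ and $\sigma=\nu_{E,\eta}$. Then $\|\sigma\cD-\cD\|_\infty\le\delta/2$, and so $|\int\sigma f_j\cdot\cD\,d\mu|\ge\delta/2$. Thus Lemma \ref{lem3.3} applies with $\sigma f_j$ in place of $f_j$ and $\eta/2$ in place of $\delta$. Together with Lemma \ref{lem3.1}(b), it gives $S(J,j,0)$.

Now suppose that at least two indices lie outside $J$. We claim that for distinct $j,t\notin J$ and $a\ge1$,
\begin{equation}\label{3.3}
S(J,t,a)\ \text{ and }\ S(J\cup\{t\},j,0)\quad\Longrightarrow\quad S(J,j,a-1).
\end{equation}
The second premise holds by the induction hypothesis. So (\ref{3.3}) lowers $a$ by one simultaneously for all indices outside $J$, and $a_0$ applications complete the induction step.

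To prove (\ref{3.3}), let $f_0,\dots,f_\ell$ satisfy the hypotheses of $S(J,j,a-1)$. Put $F_n=\prod_{i\ne t}T^{p_i(n)-p_t(n)}f_i$ and $\cD=\E_{n\le N}F_n$. Since $\cI=\int f_t\cD\,d\mu$, replacing $f_t$ by $\cD$ turns $\cI$ into $\int\cD^2d\mu\ge\delta^2$. By $S(J,t,a)$ we obtain $[\cD]_{E^a,\cF^b}\ge\delta^{O(1)}$ for some $b$. Apply Lemma \ref{lem3.4} with $\bnu=(E^{a-1},\cF^b)$, and let $s$ be the length of this list. We get
\[
\E_h\,\cI(\Delta_hf_0,\dots,U_h,\dots,\Delta_hf_\ell)\ge\gamma=\delta^{O(1)},
\]
where $U_h$ stands in position $t$. The functions in the positions $J\cup\{t\}$ are now $(E,2^s/\delta)$-smooth.

For a set of $h$ of probability at least $\gamma/2$, the expression under $\E_h$ is at least $\gamma/2$. For these $h$, the statement $S(J\cup\{t\},j,0)$, with $\min(\gamma/2,2^{-s}\delta)$ in place of $\delta$, gives $[\Delta_hf_j]_{\cF^{b'}}\ge\delta^{O(1)}$ for some fixed $b'$. For all other $h$ this quantity is nonnegative. Averaging over $h$ and using (\ref{3.1}), we obtain $[f_j]_{E^{a-1},\cF^{b+b'}}\ge\delta^{O(1)}$, as required.
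\end{proof}

The family of all subsets of $\cE$ is controlling, by Lemma \ref{lem3.1}(a) and the inequality $[f_j]_{\nu_\emptyset}=\|f_j\|_2^2\ge\cI^2$. We remove the nonterminal sets from it one at a time, in order of increasing cardinality. Proposition \ref{prop3.5} applies at each step, so the family of terminal sets is controlling. Thus there is a fixed list $E_1,\dots,E_s$, $s\ge2$, of terminal sets such that $|\cI|\ge\delta$ implies $[f_j]_{\nu_{E_1},\dots,\nu_{E_s}}\ge\delta^{C'}$.

Let $E_r$ join $i_r<j_r$. Writing $u_{i_r,d}-u_{j_r,d}$ as a sum along a path, we see that translation by an element of $Q_{i_rj_r}(\ve,N)$ changes $\nu_{E_r}$ by at most $2\ell D\ve$ in $\ell^1$. So $\|\nu_{E_r}*\sigma_r-\nu_{E_r}\|_1\le2\ell D\ve$ for any measure $\sigma_r$ on this set. By Lemma \ref{lem3.1}(e),(d),
\[
[f_j]_{\sigma_1,\dots,\sigma_s}\ge\delta^{C'}-4s\ell D\ve .
\]
Taking $\ve=\delta^C$ with $C$ large completes the proof. \qed

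\section{Weakly mixing actions}\label{sec4}

In this section we prove Theorems \ref{thm2.1} and \ref{thm2.2}.

\subsection{Convergence}
Regularity allows us to replace the progressions $Q_{ij}$, which vary with $N$, by fixed ones.

\begin{lemma}\label{lem4.1}
Let $w_{ij}\in V(P_i-P_j)\cap\Z^k$ for $0\le i<j\le\ell$. There are $C$, an integer $q\ge1$ and vectors $w_1,\dots,w_s$, $s\ge2$, each of the form $qw_{ij}$, with the following property. Fix $0<\delta\le\frac12$ and $H_1,\dots,H_s\ge1$, and let $\sigma_r$ be the law of $hw_r$ with $h$ uniform on $\{1,\dots,H_r\}$. Then there is $N_0$ such that for all $N\ge N_0$ and all $f_1,\dots,f_\ell$ bounded by $1$,
\[
\|A_N\|_2\ge\delta\quad\Longrightarrow\quad[f_j]_{\sigma_1,\dots,\sigma_s}\ge\delta^C\quad\text{for }j=1,\dots,\ell .
\]
\end{lemma}
\begin{proof}
Let $q_0$ be a common denominator of all coefficients of the $P_j$, and let $0\le\rho<q_0$. The substitution $n=q_0m+\rho$ turns $P=\sum_dc_d(N)n^d$ into $\sum_dc'_d(N)m^d$, where
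\[
c'_d=q_0^d\sum_{e\ge d}\binom ed\rho^{e-d}c_e .
\]
Thus $N^ac_d'\in V(P)$ for $a<d$. The inverse substitution has the same triangular form, so $V(P)$ is unchanged. For $P=P_j$, the values $c'_d(N)$ at integers $N$ are integer vectors.

Consequently there is $q$ such that, for all $\rho$ and all $i<j$,
\[
qw_{ij}=\sum_{d\ge1}a_d(N)c'_d(N),\qquad a_d\in\Z[N],\quad\deg a_d<d,
\]
where the $c'_d$ are the new coefficients of $P_i-P_j$. Put $M=\lfloor N/q_0\rfloor$. Since $a_d(N)=o(M^d)$, any fixed multiple of $qw_{ij}$ belongs, for any fixed $\ve>0$ and all large $N$, to the set $Q_{ij}(\ve,M)$ of the polynomials $m\mapsto P_j(q_0m+\rho,N)$.

Suppose that $\|A_N\|_2\ge\delta$ and take $f_0=A_N$, so that $\int f_0A_Nd\mu\ge\delta^2$. If $N$ is large, then for some $\rho$,
\[
\E_{m\le M}\int\prod_{j=0}^\ell T^{P_j(q_0m+\rho,N)}f_j\,d\mu\ge\delta^2/2 .
\]
Now apply Theorem \ref{thm2.5} and take $w_r=qw_{i_rj_r}$.
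\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2.2}]
By telescoping and scaling, it suffices to prove that the limit is zero when all functions are bounded by $1$ and one of them, say $f$, has zero integral. The number $N_0$ in Lemma \ref{lem4.1} does not depend on the functions, and $[S_{j,N}f]=[f]$. So it is enough to make $[f]_{\sigma_1,\dots,\sigma_s}$ arbitrarily small by a choice of $H_1,\dots,H_s$.

We do this by induction on $s$, for all actions in which every $T^{w_r}$ is weakly mixing. For $s=1$ it is the mean ergodic theorem. For $s>1$, the same theorem and (\ref{3.1}) give
\[
\lim_{H_1\to\infty}[f]_{\sigma_1,\dots,\sigma_s}=\E_h\Big(\int\Delta_hf\,d\mu\Big)^2=[f\otimes f]_{\sigma_2,\dots,\sigma_s},
\]
where the last expression refers to the diagonal action on $X\times X$. The transformations $T^{w_r}\times T^{w_r}$ are weakly mixing and $f\otimes f$ has zero integral, so the induction hypothesis applies.
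\end{proof}

This proves (i)$\Rightarrow$(ii) in Theorem \ref{thm2.1}, and (ii)$\Rightarrow$(iii) is trivial.

\subsection{Divergence for nonregular polynomials}
For $P=nN$, Kifer \cite[\S6.2]{Ki} followed a suggestion of B.~Weiss and used a spectral measure concentrated near the points $m/N$. The next lemma provides a substitute for these points for every nonregular polynomial.

\begin{lemma}\label{lem4.2}
Suppose that $P$ is not regular, and put
\[
U_N=\{\theta\in\R^k:\ \|\theta\cdot P(n,N)\|<1/6\text{ for }1\le n\le N\}.
\]
There is $\kappa>0$ such that every point of the cube $B=[0,\kappa]^k$ lies within $O(1/N)$ of $U_N$.
\end{lemma}
\begin{proof}
Write $P=\sum_{d=0}^Dc_d(N)n^d$. Since $V(P)\cap\Q^k=\{0\}$, there is a linear map $\Phi:\Q[N]^k\to\Q^k$ which vanishes on $V(P)$ and is the identity on constants. Let $M_a$ be the matrix of the map $v\mapsto\Phi(N^av)$ on $\Q^k$, so that $M_0$ is the identity. Choose $L\ge D+\max_d\deg c_d$ and set
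\[
\Theta(N)=\sum_{a=0}^LM_aN^{-a-1}.
\]
For $0\le b\le D$, the coefficient of $N^{-b-1}$ in the Laurent polynomial $\Theta(N)c_d(N)$ equals $\Phi(N^bc_d)$. This vanishes for $b<d$. Hence
\[
\Theta(N)c_d(N)=R_d(N)+O(N^{-d-1}),\qquad R_d\in\Q[N]^k,\quad 0\le d\le D,
\]
and so $\Theta(N)P(n,N)=\sum_dR_d(N)n^d+O(1/N)$ uniformly in $1\le n\le N$.

Let $q$ be a common denominator of the coefficients of the $R_d$. For $m\in q\Z^k$, the point $\theta=\Theta(N)^{\mathsf T}m$ satisfies
\[
\max_{1\le n\le N}\|\theta\cdot P(n,N)\|=O(|m|/N),\qquad\theta=m/N+O(|m|/N^2).
\]
If $\kappa$ is small, all these points with $m\in[0,\kappa N]^k$ belong to $U_N$, and the lemma follows.
\end{proof}

\begin{proof}[Proof of (iii)$\Rightarrow$(i) in Theorem \ref{thm2.1}]
Suppose that $P=P_j-P_i$ is not regular for some $i<j$. Consider the compact space of Borel probability measures $\sigma$ on $B$ with the weak topology.

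For each $r\ge1$, the condition that $\sigma(U_N)>9/10$ for some $N\ge r$ defines an open set, since the $U_N$ are open. This set is dense. Indeed, measures with finite support in the interior of $B$ are dense, and by Lemma \ref{lem4.2} their atoms can be moved into $U_N$ by an amount tending to zero.

For each $r\ge1$ and each nonzero $v\in\Z^k$, the condition
\[
(\sigma\times\sigma)\{(\theta,\theta'):\ v\cdot(\theta-\theta')\in\Z\}<1/r
\]
also defines an open set. It is dense because it contains all absolutely continuous measures. By Baire's theorem there is a measure $\sigma$ such that $\sigma(U_N)>9/10$ for infinitely many $N$, and such that $v\cdot\theta\bmod1$ has a nonatomic distribution for every nonzero $v\in\Z^k$.

Let $(\xi_v)_{v\in\Z^k}$ be the centered stationary Gaussian field with covariance $\rho(v)=\int\cos(2\pi v\cdot\theta)\,d\sigma(\theta)$, and let $T$ be the shift action. For $v\ne0$ and any $u$, Wiener's lemma shows that $\rho(mv+u)\to0$ along a set of $m$ of density one. Thus any finite block of the field is asymptotically independent of its shift by $mv$ along a set of density one, and the action is totally weakly mixing.

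The function $f=\operatorname{sign}\xi_0$ satisfies $\int f\cdot T^vf\,d\mu=\frac2\pi\arcsin\rho(v)$. Take $f_j=f$, take $f_i=f$ if $i\ge1$, and let all other functions be $1$. Then
\[
b_N=\E_{n\le N}\frac2\pi\arcsin\rho(P(n,N))
\]
equals $\int A_Nd\mu$ if $i\ge1$ and $\int fA_Nd\mu$ if $i=0$. It remains to show that $b_N$ diverges.

If $\sigma(U_N)>9/10$, then $\rho(P(n,N))\ge\frac9{20}-\frac1{10}>\frac13$ for all $1\le n\le N$. So $b_N>1/5$ for infinitely many $N$. On the other hand,
\[
\rho(v)^2=\frac12\sum_\pm\iint\cos\big(2\pi v\cdot(\theta\pm\theta')\big)\,d\sigma(\theta)\,d\sigma(\theta').
\]
Since $P$ is nonconstant, for $\sigma\times\sigma$-almost all $(\theta,\theta')$ the polynomials $(\theta\pm\theta')\cdot P(n,N)$ have an irrational coefficient other than the constant term. By Weyl's theorem and dominated convergence, the averages of $\rho(P(n,N))^2$ over the triangles $1\le n\le N\le M$ tend to zero as $M\to\infty$. As $b_N^2\le\E_{n\le N}\rho(P(n,N))^2$, we obtain $\liminf_N|b_N|=0$.
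\end{proof}

\section{Recurrence along Nil-Bohr sets}\label{sec5}

Sets of multiple returns in ergodic systems are known to be related to Nil-Bohr$_0$ sets up to exceptional sets of density zero; see \cite{BHK} and \cite{HSY}. Theorem \ref{thm2.3} allows only finitely many exceptional $N$, so we need bounds on nilmanifolds which hold for every shift.

Let $Y=G/\Gamma$ be a nilmanifold with a fixed compatible metric, and let $G=G_1\supset\dots\supset G_{t+1}=\{1\}$ be the lower central series. We use the following standard facts (see \cite{HK3} and \cite{Le}). The groups $G_i$ are closed and $\Gamma\cap G_i$ is cocompact in $G_i$. For a filtration $(G^{(i)})$ of $G$, the sequences
\begin{equation}\label{5.1}
g(n)=g_0g_1^{\binom n1}g_2^{\binom n2}\cdots,\qquad g_i\in G^{(i)},
\end{equation}
form a group under pointwise multiplication. By Leibman's theorem \cite{Le}, for such $g$ there is $q\ge1$ such that $g(qn)\Gamma$ is well distributed in a subnilmanifold containing $g(0)\Gamma$. In particular, $g(n)\Gamma$ returns arbitrarily close to $g(0)\Gamma$ for some $n\ge1$.

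\subsection{Uniform returns}
The next lemma is closely related to the recurrence results of \cite{BL2}. We give a short proof by compactness.

\begin{lemma}\label{lem5.1}
Given $Y,\ell,D$ and $\ve>0$, there is $\kappa>0$ with the following properties.

(a) Let $a\in G$, $y\in Y$, $N\ge1/\kappa$, and let $p_0,\dots,p_\ell$ be integer valued polynomials of degree at most $D$. Then at least $\kappa N$ integers $n\in[1,N]$ satisfy $\dist(a^{p_j(n)}y,a^{p_j(0)}y)<\ve$ for all $j$.

(b) Let $g_0,\dots,g_\ell\in G$, $y\in Y$, and let $\cV$ be a ball centered at $0$ in a linear subspace of the Lie algebra of $G$. Then the set of $\xi\in\cV$ with $\dist(g_j\exp(\xi)y,g_jy)<\ve$ for all $j$ has normalized volume at least $\kappa$.
\end{lemma}
\begin{proof}
We first show that on any nilmanifold there is $K$ such that, for all $h_1,\dots,h_D\in G$ and $y\in Y$,
\begin{equation}\label{5.2}
\dist\big(h_1^{\binom n1}\cdots h_D^{\binom nD}y,\,y\big)<\ve\quad\text{for some }1\le n\le K.
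\end{equation}
Take the filtration $G^{(0)}=G$, $G^{(i)}=G_{\lceil i/D\rceil}$. The orbit in (\ref{5.2}) has the form $g(n)\Gamma$ with $g$ as in (\ref{5.1}). Multiplying $g$ on the right by $\gamma^{\binom ni}$, where $\gamma\in\Gamma\cap G^{(i)}$, does not change the orbit. It does not change $g(0),\dots,g(i-1)$, so it preserves $g_0,\dots,g_{i-1}$ and replaces $g_i$ by $g_i\gamma$. Doing this for $i=0,1,\dots,tD$, we may assume that $(g_0,\dots,g_{tD})$ lies in a fixed compact set. The open conditions $\dist(g(n)\Gamma,g(0)\Gamma)<\ve$, $n\ge1$, cover this set. Finitely many of them suffice, which proves (\ref{5.2}).

Let $K$ be given by (\ref{5.2}) for $Y^{\ell+1}$ with the maximum metric. For (a), apply (\ref{5.2}) to $n\mapsto(a^{p_j(hn)}y)_j$ for each $1\le h\le N/K$. This gives a suitable integer $hn\le N$ with $n\le K$. Each integer arises from at most $K$ values of $h$, so there are at least $\lfloor N/K\rfloor/K$ suitable integers.

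For (b), let $S\subset\cV$ be the set in question. Since $g_j\exp(n\xi)y=(g_j\exp(\xi)g_j^{-1})^ng_jy$, (\ref{5.2}) shows that $K^{-1}\cV\subset\bigcup_{n=1}^Kn^{-1}S$. Hence the normalized volume of $S$ is at least $K^{-\dim G-1}$.
\end{proof}

\subsection{Measurable sets in nilmanifolds}
For open sets, the relation between multiple and pointwise recurrence in nilsystems is described in \cite{HKM} and \cite{HSY}. We need a version for measurable sets, with a uniform lower bound.

\begin{proposition}\label{prop5.2}
Let $B\subset Y$ be a Borel set with $m_Y(B)>0$. There are a point $y_0$, a neighborhood $U$ of $y_0$ and $c>0$ such that $m_Y(\bigcap_{j=0}^\ell g_j^{-1}B)\ge c$ for all $g_0,\dots,g_\ell\in G$ satisfying $g_jy_0\in U$ for every $j$.
\end{proposition}
\begin{proof}
Let $H_i$ be the identity component of $G_i$ and let $\mathfrak h_i$ be its Lie algebra. These subgroups are normal, and $[G,H_i]\subset H_{i+1}$.

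We note first that two sufficiently close points $y,y'$ of one $H_i$-orbit differ by an element of $H_i$ close to the identity, uniformly in $y$. Indeed, write $y=g\Gamma$ with $g$ in a fixed compact set, and $y'=uy$ with $u\in G$ close to the identity. Then $g^{-1}ug\in H_i\Gamma$. By cocompactness $H_i\Gamma$ is a closed subgroup, and $H_i$ is open in it. Hence $g^{-1}ug\in H_i$, and so $u\in H_i$.

Say that a set has \emph{type $i$} if it is the intersection of an open set and an $H_i$-invariant Borel set. Every Borel set has type $t+1$. Sets of type $1$ are open, because the $H_1$-orbits are open. We claim that for each set $B$ of type $i+1$ and positive measure there are a set $B^*$ of type $i$ and positive measure, and $c>0$, such that
\begin{equation}\label{5.3}
m_Y\Big(\bigcap_jg_j^{-1}B\Big)\ge c\,m_Y\Big(\bigcap_jg_j^{-1}B^*\Big)\quad\text{for all }g_0,\dots,g_\ell\in G .
\end{equation}

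Write $B=O\cap B'$, where $O$ is open and $B'$ is $H_{i+1}$-invariant. Choose an open ball $O_1$ and $\ve>0$ such that $m_Y(O_1\cap B')>0$ and the $\ve$-neighborhood of $O_1$ lies in $O$. Take $\kappa$ from Lemma \ref{lem5.1} for this $\ve$, and put $\eta=\kappa/(4\ell+4)$. For a ball $\cV\subset\mathfrak h_i$ centered at $0$, let $\varphi(y)$ be the proportion of $\xi\in\cV$ with $\exp(\xi)y\in B'$. As $\cV$ shrinks, $\varphi\to1_{B'}$ in $L^1(m_Y)$. So we can fix $\cV$ and a compact set $Z\subset O_1$ of positive measure on which $\varphi>1-\eta$.

For $\xi,\xi'\in\mathfrak h_i$ we have $\exp(\xi)\exp(\xi')\in H_{i+1}\exp(\xi+\xi')$. Therefore $|\varphi(\exp(\xi')y)-\varphi(y)|<\eta$ for all $y$ if $\xi'$ is small enough. By the observation above, there is $\tau>0$ such that $|\varphi(y')-\varphi(y)|<\eta$ whenever $y'\in H_iy$ and $\dist(y,y')<\tau$. Choose an open set $O^*\subset O_1$ of diameter less than $\tau$ with $m_Y(O^*\cap Z)>0$, and put
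\[
B^*=O^*\cap H_i(O^*\cap Z).
\]
The set $H_i(O^*\cap Z)$ is $\sigma$-compact, hence Borel. Thus $B^*$ has type $i$ and positive measure, and $\varphi>1-2\eta$ on $B^*$.

Suppose that $g_jy\in B^*$ for all $j$. By Lemma \ref{lem5.1}(b), for a proportion at least $\kappa$ of $\xi\in\cV$, all the points $g_j\exp(\xi)y$ lie in $O$. Since $[G,H_i]\subset H_{i+1}$, the condition $g_j\exp(\xi)y\in B'$ is equivalent to $\exp(\xi)g_jy\in B'$. For each $j$ it fails for a proportion less than $2\eta$ of $\xi$. Hence $\exp(\xi)y\in\bigcap_jg_j^{-1}B$ for a proportion at least $\kappa/2$ of $\xi\in\cV$. Integrating in $y$ and using the invariance of $m_Y$, we obtain (\ref{5.3}) with $c=\kappa/2$.

Applying (\ref{5.3}) $t$ times, we may assume that $B$ is open and nonempty. Let $B$ contain the ball of radius $2\ve$ about $y_0$, and let $U$ be the ball of radius $\ve$. Choose a ball $\cV$ about $0$ in the Lie algebra of $G$ such that $\xi\mapsto\exp(\xi)y_0$ is a diffeomorphism on a neighborhood of its closure. If $g_jy_0\in U$ for all $j$, then by Lemma \ref{lem5.1}(b) a fixed positive proportion of $\cV$ is mapped into $\bigcap_jg_j^{-1}B$. This gives the required bound.
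\end{proof}

\subsection{Proof of Theorem \ref{thm2.3}}
Apply Lemma \ref{lem4.1} with $w_{ij}=1$, so that $w_r=q$ for all $r$. Let $\tau_r$ be the uniform measure on $\{1,\dots,qH_r\}$. Since $\sigma_r\le q\tau_r$, Lemma \ref{lem3.1}(c) gives
\[
[f]_{\sigma_1,\dots,\sigma_s}\le q^{2s}[f]_{\tau_1,\dots,\tau_s}.
\]
As $H_1,\dots,H_s$ tend to infinity one after another, $[f]_{\tau_1,\dots,\tau_s}$ tends to the $2^s$-th power of the $s$-th Host--Kra seminorm of $f$. By \cite{HK1}, this seminorm vanishes exactly when $\E(f|\cZ)=0$, where $\cZ=\cZ_{s-1}$ is a factor which is an inverse limit of nilsystems. Thus $\|A_N\|_2\to0$ if $\E(f_j|\cZ)=0$ for some $j$. By Lemma \ref{lem3.1}(b), the convergence is uniform when the functions are replaced by arbitrary shifts of themselves.

Put $p_0=0$, $p_j(n)=P_j(n,N)-P_j(0,N)+r_j$ and $g=\E(1_A|\cZ)$. By telescoping, the left hand side of (\ref{2.1}) equals
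\begin{equation}\label{5.4}
\E_{n\le N}\int\prod_{j=0}^\ell T^{p_j(n)}g\,d\mu+o(1),
\end{equation}
uniformly in $r_1,\dots,r_\ell\in\Z$.

We pass to a nilsystem by the inverse limit argument of \cite{FKO}. The set $A'=\{g\ge\mu(A)/2\}\in\cZ$ has positive measure. By martingale convergence there is a factor $(Y,m_Y,a)$ which is a nilsystem and for which
\[
B=\Big\{y\in Y:\ \E(1_{A'}|Y)(y)>1-\frac1{2\ell+2}\Big\}
\]
has positive measure. Over each point of $\bigcap_ja^{-m_j}B$, the conditional measure of $\bigcap_jT^{-m_j}A'$ is at least $1/2$. Hence, for all integers $m_0,\dots,m_\ell$,
\begin{equation}\label{5.5}
\int\prod_{j=0}^\ell T^{m_j}g\,d\mu\ge\frac12\Big(\frac{\mu(A)}2\Big)^{\ell+1}m_Y\Big(\bigcap_{j=0}^\ell a^{-m_j}B\Big).
\end{equation}

Take $y_0$, $U$ and $c$ from Proposition \ref{prop5.2}, and let $U$ contain the ball of radius $2\ve_1$ about $y_0$. Define the Nil-Bohr$_0$ set
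\[
R=\{r\in\Z:\ \dist(a^ry_0,y_0)<\ve_1\}.
\]
Let all $r_j\in R$. By Lemma \ref{lem5.1}(a), for large $N$ at least $\kappa N$ integers $n\in[1,N]$ satisfy $a^{p_j(n)}y_0\in U$ for all $j$. Here $\kappa$ does not depend on $N$ or on the $r_j$. For these $n$ we have $m_Y(\bigcap_ja^{-p_j(n)}B)\ge c$. Together with (\ref{5.4}) and (\ref{5.5}), this proves (\ref{2.1}).

Finally, suppose that $P_j(0,0)=0$ for all $j$. Taking $r_j=P_j(0,N)$, we obtain (\ref{2.2}) for
\[
\cN=\{N:\ P_j(0,N)\in R\text{ for }j=1,\dots,\ell\}.
\]
This is the set of times at which the polynomial orbit $(a^{P_j(0,N)}y_0)_j$ in $Y^\ell$ lies in a fixed neighborhood of its value at $N=0$. By \cite{Le}, a polynomial orbit on a nilmanifold is the image, under a continuous map, of an orbit $b^Nz_0$ in another nilsystem. Hence $\cN$ is a Nil-Bohr$_0$ set. \qed

\end{document}
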